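\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lm}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf A Short Proof of the Stability of the\\ Vlasov-Fokker-Planck Front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two species of particles which repel each other and are in contact with a heat
bath segregate at low temperature. In the Vlasov-Fokker-Planck description the
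phase boundary is a stationary front on the line. We give a short proof, based
on three differential inequalities, of the theorem of Esposito, Guo and Marra
that this front is asymptotically stable under small symmetric perturbations.
The decay rate $t^{-2\gamma}$ is obtained for every $\gamma<1/4$, with no
smallness condition on the weighted norms. We also show that the energy
inequality in the original statement fails for the norm in which it is printed,
and we prove it for an equivalent norm.
\end{abstract}

\bigskip
Keywords: {\it Vlasov, Fokker-Planck, fronts, stability, weighted energy estimates}

\section{Introduction and Notations.}

Phase segregation in a binary mixture can be described by kinetic equations in
which unlike particles repel each other through a Vlasov force. A model with
collisions was proposed in \cite{BL}. We consider the version of \cite{MM},
where the collisions are replaced by a heat bath at inverse temperature $\beta$.
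When the distribution functions $f=(f_1,f_2)$ depend on one space variable
$z\in\R$ and on the velocity $v\in\R^3$, the equations are
\begin{equation}\label{VFP}
\partial_tf+v_z\partial_zf-(\partial_z\cU\rho)\,\partial_{v_z}f
=\nabla_v\cdot\Big(M\nabla_v\frac fM\Big),\qquad \rho=\int_{\R^3}f\,\dd v .
\end{equation}
Here $M=(\beta/2\pi)^{3/2}e^{-\beta v^2/2}$ and
$\cU\rho=(U*\rho_2,U*\rho_1)$. Products and quotients of pairs are taken
componentwise. The kernel $U\ge0$ is the pair potential integrated over the
transverse variables. It is smooth, even, compactly supported and nonincreasing
on $\R_+$, and $\int U=1$.

At low temperature there are two pure phases, with densities $(\rho^+,\rho^-)$
and $(\rho^-,\rho^+)$, where $0<\rho^-<\rho^+$; see \cite{CCELM1}. They are
joined by the {\it front}, the minimizer of the excess free energy. We use only
the following properties of it, in the form recalled in \cite[Theorem 1.1]{EGM}.

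\begin{theorem}[\cite{CCELM2}]\label{front}
The front $w=(w_1,w_2)$ is smooth, $w_2(z)=w_1(-z)$, and $w_1$ increases from
$\rho^-$ to $\rho^+$. The function $\ln w+\beta\,\cU w$ is constant. The limits
at $\pm\infty$ are reached exponentially fast, and every derivative of $w$
decays exponentially.
\end{theorem}

Thus $wM$ is a stationary solution of (\ref{VFP}). We write $f=wM+h$ and call
$h$ {\it symmetric} if
$$h_1(z,v_x,v_y,v_z)=h_2(-z,v_x,v_y,-v_z).$$
Let $Ph=M\int h\,\dd v$ and $z_\gamma=(1+z^2)^\gamma$. As in \cite{EGM} we set
$$\|h\|_M^2=\sum_{i=1}^2\int\frac{h_i^2}{w_iM}\,\dd z\,\dd v,\qquad
\|h\|_{M,\gamma}=\|z_\gamma h\|_M,$$
$$\|h\|_D^2=\|(I-P)h\|_M^2+\|\nabla_v(I-P)h\|_M^2 .$$
The symbol $\partial h$ stands for the pair $(\partial_th,\partial_zh)$, and
$\partial_th(0)$ is computed from the equation. Our purpose is to prove the
following theorem; the class of solutions is specified in Section 2.

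\begin{theorem}\label{main}
There are $\delta_0,c,C>0$ such that the following holds whenever $h(0)$ is
symmetric and $\|h(0)\|_M+\|\partial h(0)\|_M\le\delta_0$.
\begin{enumerate}
\item There is a unique global solution $f=wM+h$ of (\ref{VFP}). The quadratic
functional $\cE$ defined in (\ref{defE}) satisfies
$c\,\cE\le\|h\|_M^2+\|\partial h\|_M^2\le C\cE$ and
\begin{equation}\label{liap}
\ddt\cE+c\big(\|h\|_D^2+\|\partial h\|_D^2\big)\le0 .
\end{equation}
\item Let $0<\gamma<\frac14$ and suppose that
$I_\gamma=\|h(0)\|_{M,\gamma}+\|\partial h(0)\|_{M,\frac12+\gamma}$ is finite.
Then there is $C_\gamma$ such that, for all $t\ge0$,
\begin{align}
\|h(t)\|_{M,\gamma}+\|\partial h(t)\|_{M,\frac12+\gamma}&\le C_\gamma I_\gamma,
\label{bound}\\
\|h(t)\|_M^2+\|\partial h(t)\|_M^2&\le
C_\gamma\Big[1+\frac t{2\gamma}\Big]^{-2\gamma}I_\gamma^2 .\label{decay}
\end{align}
\end{enumerate}
\end{theorem}

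This is the main result of Esposito, Guo and Marra \cite[Theorem 1.2]{EGM}, with
two differences. (Our references to \cite{EGM} are to the arXiv version.) The
first is that they assume $\gamma$ and $I_\gamma$ to be small in part 2. The
second is a correction. Their inequality (\ref{liap}) is printed with
$K(\|h\|_M^2+\|\partial_th\|_M^2)+\|\partial_zh\|_M^2$ in place of $\cE$, and in
that literal form it is false for every $K$.

\begin{prop}\label{counter}
For any $K_1,K_2>0$ there are smooth symmetric data, with $f(0)>0$ and
arbitrarily small in all the norms of Theorem \ref{main}, for which
$$N(t)=K_1\|h\|_M^2+K_2\|\partial_th\|_M^2+\|\partial_zh\|_M^2$$
satisfies $N'(0)>0$.
\end{prop}

So the norm has to be replaced by an equivalent one. Nothing else changes. The
coefficients of the dissipation printed in \cite{EGM} are recovered by
multiplying $\cE$ by a constant, and the time integral of (\ref{liap}) gives
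their bound on the original norms and on the total dissipation. In fact their
basic identity \cite[Lemma 4.1]{EGM} also concerns an equivalent norm.

The difficulty is that the heat bath does not damp the density
$a=\int h\,\dd v$. The equations give control only of $(Aa)'$, where
$Aa=a/w+\beta\,\cU a$ is the Hessian of the free energy and the prime denotes
$\partial_z$. The only earlier proof we know, that of \cite{EGM}, rests on a
lower bound for $(Aa)'$ argued by compactness, on three auxiliary densities with
separate weighted estimates, and on a final interpolation. None of these is
needed here. (The lower bound is in fact false; see Section 5.) We use two
devices instead.

First, we differentiate in $z$ the linearized chemical potential rather than
$h$. The resulting equation has only sources which are already dissipated, and a
plain $L^2$ estimate suffices. Second, the primitive of $a$ solves a damped wave
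equation, up to microscopic and nonlinear terms. Its standard multiplier
controls $a$ itself. With a weight $\theta$ comparable to $1+t+z^2$, we estimate
successively the primitive with $\theta^{\gamma-1/2}$, the solution with
$\theta^\gamma$, and its derivatives with $z_{\gamma+1/2}$. The error in each
step is a quantity dissipated in the previous one. The decay is read off from
the weight.

Several ingredients are borrowed. From \cite{EGM} we take the energy associated
with $A$, the use of the symmetry, the proof of the spectral gap of $A$, and the
use of moment equations, which follows \cite{Guo}. For confined systems the same
kind of energy is the basis of the hypocoercivity results in \cite{ADLT,GH}.
Passing to the primitive is classical for viscous shocks \cite{Go,MN}, and a
related $\dot H^{-1}$ estimate is used for the Cahn-Hilliard kink in \cite{OW}.
Polynomial space-time weights for damped waves appear in \cite{SW}, and the
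conjugation argument in Lemma \ref{gap} goes back to \cite{CT}. Algebraic decay
is proved in \cite{CCO} for the fronts of a nonlocal diffusion equation, and in
\cite{BDMMS} for linear kinetic equations without confinement.

Section 2 contains the facts we need about $A$ and the local theory. In Section
3 we estimate the nonlinear term and the density. Theorem \ref{main} is proved
in Section 4 and Proposition \ref{counter} in Section 5.

\section{Spectral Gap of $A$ and Local Solutions.}

Using $\beta t$, $\beta^{3/2}z$, $\beta^{1/2}v$ and $\beta\rho$ as new
variables, and rescaling $U$ so that $\int U=1$, we may assume $\beta=1$.
Put $\Phi=w'/w=-\cU w'$. We fix $\alpha>0$ such that $w'$, $w''$ and the
distance of $w$ from its limits are $O(e^{-\alpha|z|})$.

Let $H=L^2(wM\,\dd z\,\dd v)$, with scalar product $\la\cdot,\cdot\ra$ and norm
$\|\cdot\|$. For functions of $z$ we write $(a,b)=\int ab\,\dd z$; on them
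$\|\cdot\|$ is equivalent to the $L^2(\R)$ norm. Integrals include the sum over
the two species. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on
$U$ and $w$, and $X\simeq Y$ if also $Y\lesssim X$. Let
$\bar g=\int gM\,\dd v$ and
$$a_g=w\bar g,\qquad j_g=w\,\overline{v_zg},\qquad
\ell_g=w\,\overline{(v_z^2-1)g}.$$
The Gaussian Poincar\'e inequality gives, for each $z$,
\begin{equation}\label{poinc}
j_g^2+\ell_g^2+\overline{(g-\bar g)^2}\lesssim\overline{|\nabla_vg|^2}.
\end{equation}

Our unknown is $u=h/(wM)$, whose moments are denoted by $a,j,\ell$. Define
$$\cT=v_z\partial_z+\Phi\,\partial_{v_z},\qquad
\cN=-\Delta_v+v\cdot\nabla_v,\qquad \partial^*=v_z-\partial_{v_z}.$$
In $H$ the operator $\cT$ is skew-symmetric, $\la\cN g,g\ra=\|\nabla_vg\|^2$,
and $\partial^*$ is the adjoint of $\partial_{v_z}$. With
$\Lambda g=(\cT+\cN)(g+\cU a_g)$, equation (\ref{VFP}) becomes
\begin{equation}\label{eq}
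\partial_tu+\Lambda u=\partial^*(Fu),\qquad F=-\cU a' .
\end{equation}
We have $\|h\|_M=\|u\|$ and $\partial_zh=wM(\partial_zu+\Phi u)$. Also
$\|h\|_D\simeq\|\nabla_vu\|$, by (\ref{poinc}) and the identity
$\|(\nabla_v-v)g\|^2=\|\nabla_vg\|^2+3\|g\|^2$.

Set $\hat Aa=Aa+(w',a)\,w'$. If $a$ is symmetric, then $(w',a)=0$ and
$\hat Aa=Aa$.

\begin{lm}\label{gap}
The operator $\hat A$ is invertible on $L^2(\R)^2$. There are $c>0$ and
$\e_0\in(0,\alpha/2)$ such that, for every positive scalar function $\psi$ with
$|\psi'|\le\e_0\psi$ and every $a\in L^2(\R)^2$ with $\psi a\in L^2(\R)^2$,
$$(\psi a,\psi\hat Aa)\ge c\|\psi a\|^2,\qquad
\|\psi\hat A^{-1}a\|\lesssim\|\psi a\| .$$
\end{lm}

\noindent{\bf Proof.} Since $w'=-w\,\cU w'$ and $U>0$ near the origin,
positivity of $w_1'$ or $-w_2'$ at one point spreads to the whole line. Hence
$w_1'>0>w_2'$. The same equation gives
$$(a,Aa)=\iint U(z-y)\,w_1'(z)|w_2'(y)|
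\Big[\frac{a_1(z)}{w_1'(z)}-\frac{a_2(y)}{w_2'(y)}\Big]^2\dd z\,\dd y .$$
So $A\ge0$ has kernel $\R w'$, and $\hat A$ is nonnegative and injective. The
operator $\sqrt w\hat A\sqrt w$ differs from $1+\sqrt{\rho^+\rho^-}\,\cU$ by a
Hilbert-Schmidt operator. Letting $z\to\pm\infty$ in the equation for the front,
we get $\ln\rho^+-\ln\rho^-=\rho^+-\rho^-$. The geometric mean is smaller than
the logarithmic mean, so $\sqrt{\rho^+\rho^-}<1$. As $\cU$ has norm one on
$L^2$, Weyl's theorem shows that $0$ is not in the essential spectrum. Thus
$\hat A$ is bounded below by a positive constant.

The integral part of $\hat A$ has a kernel bounded by $Ce^{-\alpha|z-y|}$, and
$$|\psi(z)/\psi(y)-1|\le\e_0|z-y|e^{\e_0|z-y|}.$$
By Young's inequality, $\psi\hat A\psi^{-1}-\hat A$ has norm $O(\e_0)$. This
proves the first bound for small $\e_0$. For the second, apply the first to
$\hat A^{-1}a$ with the weight $\min(\psi,n)$ and let $n\to\infty$.\qed

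\begin{lm}\label{static}
If $a\in H^1(\R)^2$ is symmetric, then
$\|a\|_{L^\infty}\lesssim\|Aa\|_{L^\infty}$ and
$$a'=\hat A^{-1}(Aa)'+\zeta,\qquad
\|e^{\e_0|z|}\zeta\|\lesssim\|a\|_{L^\infty}.$$
\end{lm}

\noindent{\bf Proof.} Lemma \ref{gap} with $\psi=e^{-\e_0|z-x|}$ gives
$|\cU a(x)|\lesssim\|\psi a\|\lesssim\|\psi Aa\|\lesssim\|Aa\|_{L^\infty}$ for
every $x$. Since $a=w(Aa-\cU a)$, the first claim follows. For the second, apply
Lemma \ref{gap} with $\psi=e^{\e_0|z|}$ to the last two terms of
$$\hat Aa'=(Aa)'+w'a/w^2-(w'',a)\,w' .\eqno\qed$$

Let $V=\{g\in H:\nabla_vg\in H\}$ and $X_T=C([0,T];H)\cap L^2(0,T;V)$. A
{\it solution} is a distributional solution which belongs to $X_T$ for every $T$
in its interval of existence.

\begin{lm}\label{local}
For $u(0)\in H$, equation (\ref{eq}) has a unique maximal solution. It continues
as long as $\|u\|$ stays bounded, and it is symmetric if $u(0)$ is. Suppose also
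that $\partial u(0)\in H$, and let $g$ be one of $u,\partial_zu,\partial_tu$.
If $r\ge0$ and $z_rg(0)\in H$, then $z_rg\in X_T$.
\end{lm}

\noindent{\bf Proof.} The operators $v_z$ and $\partial_{v_z}$ are bounded from
$V$ to $H$ and from $H$ to $V'$. Consider
\begin{equation}\label{kolm}
\partial_tg+v_z\partial_zg+\cN g=\Gamma\in L^2(0,T;V').
\end{equation}
Drop the factor $w$ from the norms and take the Fourier transform in $z$. At
each frequency we obtain a parabolic problem for a bounded form whose real part
is $\overline{|\nabla_vg|^2}$. Lions' theorem \cite[Chapter 3]{LM} says that
such a problem has a unique solution, which is continuous in time and satisfies
the energy identity. The resulting bound does not depend on the frequency. Hence
(\ref{kolm}) has a unique solution in $X_T$, the energy identity holds, and
$\|g\|_{X_T}\lesssim\|g(0)\|+\|\Gamma\|_{L^2(0,T;V')}$ for $T\le1$. The
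remaining terms of (\ref{eq}) form a bounded polynomial map from $H$ to $V'$.
The contraction principle gives existence, uniqueness and continuation, and
uniqueness preserves the symmetry.

The difference quotients $g$ of $u$ in $z$ or $t$ solve (\ref{kolm}) with
$\|\Gamma\|_{V'}\le C(\|g\|+\|u\|)$, where $C$ depends only on $\sup\|u\|$. They
are bounded at $t=0$. This is clear in $z$. In $t$, the equation gives
$\cN u(0)\in V'$, so $u(0)\in V$. Then $g=u-u(0)$ solves (\ref{kolm}) with
$\|\Gamma-\partial_tu(0)\|_{V'}\le C\|g\|$, whence $\|g(t)\|\le Ct$. By
Gronwall's lemma $\partial u\in L^2(0,T;V)$, and the differentiated equations
give $\partial u\in X_T$. The same bound on $\Gamma$ holds, uniformly in $n$,
for $u$, $\partial_zu$ and $\partial_tu$ multiplied by $\min(z_r,n)$. No weight
on $u$ is needed for $\partial_zu$, because the terms in which the derivative
falls on a coefficient contain $w'$ or $\Phi'$. Gronwall's lemma and
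$n\to\infty$ finish the proof.\qed

\medskip
The energy identity for (\ref{kolm}), applied to $\sqrt w\,\psi g$, justifies
the weighted computations below. The functionals we differentiate are absolutely
continuous, and the inequalities hold for almost every $t$.

\section{Estimates of the Hydrodynamic Part.}

Let $0<\e\le\min(1,\e_0/2)$ be a small number, to be fixed in Section 4. A
{\it weight} is a function $\psi=\theta^r$, where $|r|\le1$ and $\theta$ is one
of
$$\theta_0=1+\e^2z^2,\qquad\theta_1=1+\e t+\e^2z^2 .$$
We associate with it $\omega=|r|^{1/2}\theta^{r-1/2}$ and its value $\psi_0(t)$
at $z=0$. Note that $\omega=0$ when $\psi=1$, and that
\begin{equation}\label{weight}
\omega\le\psi,\qquad|\psi'|\le2\e\omega,\qquad
|\psi\,\partial_t\psi|\le\e\omega^2 .
\end{equation}
In particular Lemma \ref{gap} applies to $\psi$. If $r\ge0$, then
$\psi_0\le\psi\le\psi_0e^{\e_0|z|}$. The values of $\psi$, and those of
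$\omega$, are comparable at points within the range of $U$. Therefore
$\|\psi\,\partial_z^k\cU b\|\lesssim\|\psi b\|$ for $k\le2$, and likewise for
$\omega$. Until $\e$ is fixed, constants are independent of $\e$ and of the
weight.

In this section and the next, $u$ is a symmetric solution with
$\partial u(0)\in H$, considered on a time interval where
\begin{equation}\label{small}
\|u\|+\|\partial_zu\|\le\delta\le1 .
\end{equation}
Each estimate is asserted when the weighted norms in it are finite. Both $u$ and
$\partial_tu$ solve an equation of the form
\begin{equation}\label{lin}
\partial_tg+\Lambda g=\partial^*S,
\end{equation}
with $S=Fu$ and $S=\partial_t(Fu)$ respectively. Integrating (\ref{lin}) against
$wM$ and $v_zwM$ in $v$, we obtain
\begin{equation}\label{mom}
\partial_ta_g+j_g'=0,\qquad\partial_tj_g+j_g+w(Aa_g)'+\ell_g'=w\bar S .
\end{equation}
The linearized chemical potential and its gradient are
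$$\mu=u+\cU a,\qquad q=\partial_z\mu=\partial_zu-F .$$
They satisfy $\bar\mu=Aa$ and $\bar q=(Aa)'$. Since $j'=j_q+\Phi j$ and
$\ell'=\ell_q+\Phi\ell$, equations (\ref{mom}) for $g=u$ read
\begin{equation}\label{momu}
\partial_ta=-j_q-\Phi j,\qquad j+w\bar q=Fa-\partial_tj-\ell_q-\Phi\ell .
\end{equation}

The next lemma bounds the nonlinear term by $q$. The force itself is not
controlled by $q$, but the square of the uncontrolled part is.

\begin{lm}\label{nonlin}
Let $m^2=\sup_z\overline{u^2}$ and let $\psi$ be a weight with $r\ge0$. Then
$m^2\lesssim\|u\|\|q\|$, so that $m\lesssim\delta$, and
\begin{gather}
\|\psi F\|+\|\psi F'\|\lesssim\|\psi q\|+\psi_0m,\label{force}\\
\|\psi Fu\|+\|\psi\partial_z(Fu)\|\lesssim\delta\|\psi q\|,\qquad
\|\psi\partial_t(Fu)\|\lesssim\delta\|\psi\partial_tu\|,\label{nl}\\
\|Fa\|_{L^1}\lesssim\delta\|q\|.\label{l1}
\end{gather}
\end{lm}

\noindent{\bf Proof.} We have $u=\mu-\cU a$, and
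$\|a\|_{L^\infty}\lesssim\|\bar\mu\|_{L^\infty}$ by Lemma \ref{static}. Hence
$$m^2\lesssim\sup_z\overline{\mu^2}\lesssim\|\mu\|\|\partial_z\mu\|
\lesssim\|u\|\|q\| .$$
By the same lemma $F=-\cU\hat A^{-1}\bar q-\cU\zeta$ with
$\|e^{\e_0|z|}\zeta\|\lesssim m$. Together with Lemma \ref{gap} this gives
(\ref{force}). It also gives $\|Fa\|_{L^1}\lesssim\|q\|\|a\|+m^2$, which implies
(\ref{l1}). Next, $\partial_z(Fu)=F'u+F(q+F)$ and $\|F\|_{L^\infty}\lesssim m$.
So the first sum in (\ref{nl}) is at most a constant times
$$m\|\psi q\|+\psi_0m^2\lesssim\delta\|\psi q\|+\delta\psi_0\|q\|
\lesssim\delta\|\psi q\| .$$
Finally, $\|\psi\partial_t(Fu)\|\lesssim m\|\psi\partial_tu\|
+m\|\psi\partial_tF\|\lesssim m\|\psi\partial_tu\|$.\qed

\medskip
The first of our three differential inequalities controls the density.

\begin{lm}\label{prim}
Let $g$ be a symmetric solution of (\ref{lin}), and let $b(z,t)$ satisfy
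$b'=a_g$ and $\partial_tb=-j_g$. For any weight, the functional
$Y=\big(\psi^2b/w,\,\frac12b-j_g\big)$ satisfies
\begin{multline}\label{virial}
\ddt Y+c\|\psi a_g\|^2\le(\psi\,\partial_t\psi\,b,\,b/w)+C\e^2\|\omega b\|^2
+C\|\psi\nabla_vg\|^2\\
+(\psi^2b,\,\Phi\ell_g/w-\bar S).
\end{multline}
\end{lm}

\noindent{\bf Proof.} By (\ref{mom}),
$\partial_t(\frac12b^2-bj_g)=j_g^2+b\,[w(Aa_g)'+\ell_g'-w\bar S]$. Writing
$\ell_g'/w=(\ell_g/w)'+\Phi\ell_g/w$ and integrating by parts, we find
\begin{multline*}
\ddt Y=\big(\psi\,\partial_t\psi\,b,\,(b-2j_g)/w\big)+(\psi^2j_g,\,j_g/w)\\
-\big(\psi^2a_g+2\psi\psi'b,\,Aa_g+\ell_g/w\big)
+(\psi^2b,\,\Phi\ell_g/w-\bar S).
\end{multline*}
Lemma \ref{gap} gives $(\psi^2a_g,Aa_g)\ge c\|\psi a_g\|^2$. By (\ref{poinc})
and (\ref{weight}), the other terms which do not appear in (\ref{virial}) are
bounded by
$$C\big(\e\|\omega b\|+\|\psi\nabla_vg\|\big)
\big(\|\psi a_g\|+\|\psi\nabla_vg\|\big).$$
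Young's inequality concludes the proof.\qed

\section{Energy Estimates and Decay.}

The linearized free energy is
$$E(g)=\|g\|^2+(a_g,\cU a_g)=\|g-\bar g\|^2+(a_g,Aa_g).$$
By Lemma \ref{gap}, $E(g)\simeq\|g\|^2$ for symmetric $g$. Multiplication by a
weight preserves the symmetry.

\begin{lm}\label{energy}
If $g$ solves (\ref{lin}), then for any weight
$$\ddt E(\psi g)+\|\psi\nabla_vg\|^2\lesssim\e\|\omega g\|^2+\|\psi S\|^2 .$$
\end{lm}

\noindent{\bf Proof.} The function $\psi g$ satisfies
$$(\partial_t+\Lambda)(\psi g)=\partial^*(\psi S)+\partial_t\psi\,g
+v_z\psi'g+v_z\kappa,\qquad\kappa=\cU(\psi a_g)'-\psi\,\cU a_g' .$$
The operator $a_g\mapsto\kappa$ has kernel $U'(z-y)[\psi(y)-\psi(z)]$, so
$\|\kappa\|\lesssim\e\|\omega g\|$. Take the scalar product with
$\psi g+\cU(\psi a_g)$. Since $\cT$ is skew-symmetric and
$\overline{v_zg^2}=2\,\overline{g\,\partial_{v_z}g}$, we get
\begin{multline*}
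\frac12\ddt E(\psi g)+\|\psi\nabla_vg\|^2
=\la\psi S+2\psi'g,\psi\partial_{v_z}g\ra
+\big(\psi'j_g,\cU(\psi a_g)\big)+(\kappa,\psi j_g)\\
+\la\partial_t\psi\,g,\psi g+\cU(\psi a_g)\ra .
\end{multline*}
Within the range of $U$ we have $|\psi'(z)|\psi(y)\lesssim\e\psi(z)\omega(y)$
and $|\partial_t\psi(z)|\psi(y)\lesssim\e\omega(z)\omega(y)$. By (\ref{poinc}),
the right hand side is therefore at most
$$C\big(\|\psi S\|+\e\|\omega g\|\big)\|\psi\nabla_vg\|+C\e\|\omega g\|^2,$$
and Young's inequality applies.\qed

\begin{lm}\label{grad}
If $\e$ and $\delta$ are small, then for any weight with $r\ge0$
$$\ddt\|\psi q\|^2+c\big(\|\psi q\|^2+\|\psi\nabla_vq\|^2\big)\lesssim R^2,
\qquad R=\|\psi j\|+\|\psi\partial_tj\|+\psi_0\|\nabla_vu\| .$$
\end{lm}

\noindent{\bf Proof.} By (\ref{poinc}), (\ref{momu}) and (\ref{nl}),
$$\|\psi q\|\lesssim\|\psi\nabla_vq\|+\|\psi\bar q\|
\lesssim\|\psi\nabla_vq\|+R+\delta\|\psi q\| .$$
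For small $\delta$ this gives
\begin{equation}\label{qq}
\|\psi q\|\lesssim\|\psi\nabla_vq\|+R .
\end{equation}
From (\ref{eq}), $(\partial_t+\cT+\cN)\mu=\partial^*(Fu)-\cU j'$. Hence
$$(\partial_t+\cT+\cN)q=\partial^*\partial_z(Fu)-\cU j''-\Phi'\partial_{v_z}u .$$
The last two terms, multiplied by $\psi$, have norm $O(R)$. Take the scalar
product with $\psi^2q$ and use (\ref{weight}) and (\ref{nl}):
$$\frac12\ddt\|\psi q\|^2+\|\psi\nabla_vq\|^2\lesssim
\|\psi q\|\big[(\e+\delta)\|\psi\nabla_vq\|+\e\|\psi q\|+R\big].$$
The lemma follows from (\ref{qq}) and Young's inequality.\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}

\medskip
\noindent{\it Step 1: the Liapunov functional.} For a weight with $r\ge0$ and a
constant $K\ge1$, set
\begin{align}
\cE_\psi&=K\big[E(\psi u)+E(\psi\partial_tu)\big]+\|\psi q\|^2,\label{defE}\\
\cD_\psi&=\|\psi\nabla_vu\|^2+\|\psi\nabla_v\partial_tu\|^2
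+\|\psi\nabla_vq\|^2+\|\psi q\|^2,\nonumber
\end{align}
and write $\cE,\cD$ when $\psi=1$. For fixed $K$ we have
$\cE_\psi\simeq\|\psi h\|_M^2+\|\psi\partial h\|_M^2$, because
$\|\psi F\|\lesssim\|\psi u\|$. Also
$\|h\|_D^2+\|\partial h\|_D^2\lesssim\cD$. By (\ref{poinc}) and the first
equation in (\ref{momu}),
\begin{equation}\label{dtu}
\|\psi\partial_tu\|^2\lesssim\cD_\psi,\qquad
\|j\|_{L^\infty}^2\lesssim\|j\|\|j'\|\lesssim\cD .
\end{equation}
Apply Lemma \ref{energy} to $u$ and to $\partial_tu$, multiply by $K$, and add
Lemma \ref{grad}. By (\ref{nl}) and (\ref{dtu}), the right hand side is bounded
by a constant times
$$R^2+K(\e+\delta^2)\cD_\psi+K\|\omega u\|^2 .$$
Since $R^2\lesssim\|\psi\nabla_vu\|^2+\|\psi\nabla_v\partial_tu\|^2$, we can fix
$K$ large, and then take $\e$ and $\delta$ small, to obtain
\begin{equation}\label{key}
\ddt\cE_\psi+c\,\cD_\psi\lesssim\|\omega u\|^2 .
\end{equation}
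For $\psi=1$ the right hand side vanishes, which is (\ref{liap}). So
$\cE(t)\le\cE(0)\lesssim\delta_0^2$ as long as (\ref{small}) holds. If
$\delta_0$ is small compared with $\delta$, continuity and Lemma \ref{local}
show that the solution is global and that (\ref{small}) holds for all times.
This proves part 1, and
\begin{equation}\label{intD}
\sup_t\cE+\int_0^\infty\cD\,\dd t\lesssim\cE(0)\lesssim\delta_0^2 .
\end{equation}

\medskip
\noindent{\it Step 2: the weight $\psi=\theta_1^{\gamma-1/2}$.} We claim that
\begin{equation}\label{moraw}
\int_0^\infty\|\theta_1^{\gamma-1/2}u\|^2\,\dd t\le C_\gamma I_\gamma^2 .
\end{equation}
Apply Lemma \ref{prim} with $g=u$ and
$$b(z,t)=\int_0^za(y,0)\,\dd y-\int_0^tj(z,s)\,\dd s .$$
Since $\gamma<\frac14$, Hardy's inequality gives
$$\int|z|^{4\gamma-2}b(z,0)^2\,\dd z\le
\frac4{(1-4\gamma)^2}\int|z|^{4\gamma}a(z,0)^2\,\dd z .$$
Hence $\psi b\in L^2$ at all times. Here $\psi\,\partial_t\psi=-\e\omega^2$, so
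for small $\e$ the first term on the right of (\ref{virial}) absorbs the second.
We now fix $\e$, and from here on constants may depend on it. Since $\psi\le1$,
we get
$$\ddt Y+c\big(\|\psi a\|^2+\|\omega b\|^2\big)\lesssim
\cD+\|\psi^2b\|_{L^\infty}\|\Phi\ell-Fa\|_{L^1}.$$
The $L^1$ norm is $O(\cD^{1/2})$ by (\ref{poinc}) and (\ref{l1}). Moreover
$\psi^3\le2\omega$, again because $\gamma<\frac14$. Therefore
$$\|\psi^2b\|_{L^\infty}^2\lesssim\int\psi^3|b|\big(\psi|a|+\omega|b|\big)\dd z
\lesssim\|\omega b\|^2+\|\psi a\|^2 .$$
It follows that $\ddt Y+c\|\psi a\|^2\lesssim\cD$. We have
$Y(0)\le C_\gamma I_\gamma^2$ and $Y\ge-C\|j\|^2\ge-C\cE(0)$. Integrating in
time and using (\ref{intD}), we obtain (\ref{moraw}) for $\bar u$. For
$u-\bar u$ it follows from (\ref{poinc}) and (\ref{intD}).

\medskip
\noindent{\it Step 3: the weight $\psi=\theta_1^\gamma$.} By (\ref{moraw}) the
right hand side of (\ref{key}) is integrable. Denoting $\cD_\psi$ for this
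weight by $\cD_*$, we get
\begin{equation}\label{star}
\sup_t\big(\|\theta_1^\gamma h\|_M^2+\|\theta_1^\gamma\partial h\|_M^2\big)
+\int_0^\infty\cD_*\,\dd t\le C_\gamma I_\gamma^2 .
\end{equation}
Since $\theta_1\ge1+\e t$, this proves (\ref{decay}). Since
$\theta_1\ge\theta_0$, it also proves the bound on $h$ in (\ref{bound}).

\medskip
\noindent{\it Step 4: the weight $\psi=\theta_0^{\gamma+1/2}$.} By Lemma
\ref{local}, $\|\psi\partial u\|$ is locally bounded in time. So is
$\|\psi q\|$, because $F=-\cU\int\partial_zh\,\dd v$. The second equation in
(\ref{momu}) gives
$\|\psi j\|\lesssim\|\psi\partial_tu\|+\|\psi q\|+\|u\|$. At $t=0$ all these
norms are $O(I_\gamma)$.

Apply Lemma \ref{prim} with $g=\partial_tu$ and $b=-j$. Now $\partial_t\psi=0$,
$\omega\le\theta_1^\gamma$, and $\psi^2\Phi$ is bounded. By (\ref{dtu}),
$$\|\omega j\|^2+\|\omega g\|^2+|(\psi^2j,\Phi\ell_g/w)|\lesssim\cD_* .$$
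For the nonlinear term, $\bar S=F\bar g-\bar u\,\cU a_g'$ gives
$$(\psi^2j,\bar S)=(\psi^2jF,\bar g)+\big((\psi^2j\bar u)',\cU a_g\big).$$
We use $j'=-a_g$, $|\bar u|\le m$, $\bar u'=\bar q+F$, (\ref{force}) and
(\ref{dtu}):
\begin{align*}
|(\psi^2j,\bar S)|&\lesssim\|\psi a_g\|\Big[m\|\omega j\|+m\|\psi a_g\|
+\|j\|_{L^\infty}\big(\|\psi q\|+m\big)\Big]\\
&\lesssim\|\psi a_g\|\Big[\delta\|\psi a_g\|+\cD_*^{1/2}
+\cD^{1/2}\|\psi q\|\Big].
\end{align*}
For small $\delta$, Lemmas \ref{prim} and \ref{energy} and (\ref{nl}) therefore
yield
\begin{align*}
\ddt Y+c\|\psi a_g\|^2&\lesssim\|\psi\nabla_vg\|^2+\cD_*+\cD\|\psi q\|^2,\\
\ddt E(\psi g)+\|\psi\nabla_vg\|^2&\lesssim\cD_*
+\delta^2\big(\|\psi a_g\|^2+\|\psi\nabla_vg\|^2\big).
\end{align*}
Let $Z=Y+K'E(\psi g)$. If $K'$ is large and then $\delta$ is small,
$$Z\simeq\|\psi j\|^2+\|\psi\partial_tu\|^2,\qquad
\ddt Z\lesssim\cD_*+\cD\|\psi q\|^2 .$$
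Put $Q(t)=\sup_{s\le t}\|\psi q(s)\|^2$. By (\ref{intD}) and (\ref{star}),
$$Z(t)\le C_\gamma I_\gamma^2+C\delta_0^2Q(t).$$
On the other hand, Lemma \ref{grad} gives
$\ddt\|\psi q\|^2+c\|\psi q\|^2\lesssim Z+\cD$, and so
$$Q(t)\lesssim I_\gamma^2+\sup_{s\le t}Z(s)
\le C_\gamma I_\gamma^2+C\delta_0^2Q(t).$$
For small $\delta_0$ we conclude that $Q+Z\le C_\gamma I_\gamma^2$. Finally
$\partial_zh=wM(q+F+\Phi u)$, and (\ref{force}) gives the bound on $\partial h$
in (\ref{bound}).\qed

\section{Failure of Monotonicity in the $M$-Norm.}

This section is not needed for Theorem \ref{main}. The idea is that a slowly
varying change of the chemical potential deforms the front while producing
almost no dissipation.

\medskip
\noindent{\bf Proof of Proposition \ref{counter}.} The rescaling to $\beta=1$
only changes $K_1$ and $K_2$. Let $\chi\in C_c^\infty(\R)$ be even and equal to
$1$ near $0$. Put $\chi_n=\chi(z/n)(1,1)$ and $a_n=\hat A^{-1}\chi_n$. Then
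$a_n$ is symmetric and $Aa_n=\chi_n$. By Lemma \ref{gap} and the formula
$a_n=w(\chi_n-\cU a_n)$, it is smooth and decays exponentially with its
derivatives.

By Lemma \ref{static} the $a_n$ are uniformly bounded. Along a subsequence they
converge weakly-$*$ to a symmetric $\phi$ with $A\phi=(1,1)$. Since
$\|\chi_n'\|\to0$, the same lemma gives $e^{\e_0|z|}\phi'\in L^2$. Thus the
limits $x^\pm=\phi_1(\pm\infty)=\phi_2(\mp\infty)$ exist, and
$$x^+/\rho^++x^-=1=x^-/\rho^-+x^+ .$$
These equations show that $x^+=x^-$ if and only if $x^+/\rho^+=x^-/\rho^-$. Both
equalities together would force $x^\pm=0$, so neither holds. It follows that the
first component of
$$G=K_1\phi/w-(\phi'/w)'$$
is not constant. Indeed, otherwise $(\phi_1'/w_1)'$ would have limits at
$\pm\infty$. They would vanish because $\phi'\in L^1$, and this would give
$x^+/\rho^+=x^-/\rho^-$. We can therefore choose $k\in C_c^\infty(\R)^2$ with
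$k_2(z)=-k_1(-z)$ and $(G,k')=-1$.

Let $\tau\in C_c^\infty(\R)$ be odd, with $\int v_z\tau(v_z)M\,\dd v=1$. Take
the symmetric datum
$$h(0)=\sigma\big[a_n+\eta\,\tau(v_z)k\big]M,\qquad0<\sigma,\eta<1 .$$
All formal derivatives of $u$ at $t=0$ belong to $H$. The difference quotient
argument of Lemma \ref{local} can thus be repeated, and $N$ is of class $C^1$.
Up to $O(\sigma^3)$, the value $N'(0)$ is given by the linearized equation
$\partial_tu=-\Lambda u$.

Now $\Lambda(a_n/w)=v_z\chi_n'$ is odd in $v$, while $a_n/w$ does not depend on
$v$. Moreover $v_z\chi_n'$, its $z$-derivative and its image under $\Lambda$
tend to zero in $H$. Hence every term of $N'(0)$ containing $\Lambda(a_n/w)$
vanishes as $n\to\infty$. The density of $\Lambda(\tau k/w)$ is $k'$, by
(\ref{mom}). We are left with
$$\lim_{n\to\infty}\lim_{\sigma\to0}\frac{N'(0)}{2\sigma^2}
=-\eta\big[K_1(\phi/w,k')+(\phi'/w,k'')\big]+O(\eta^2)=\eta+O(\eta^2).$$
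Choose $\eta$ small, then $n$ large, then $\sigma$ small.\qed

\medskip
The same sequence satisfies $\|(Aa_n)'\|\to0$, while
$\liminf\|a_n'\|\ge\|\phi'\|>0$ because $x^+\ne x^-$. So the bound
$\|a'\|\lesssim\|(Aa)'\|$ for symmetric $a$, which would follow from
\cite[Theorem 2.4]{EGM}, does not hold. The term $\zeta$ in Lemma \ref{static}
accounts for the difference.

\end{document}
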